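\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\textwidth=\paperwidth \advance\textwidth by-2in
\calclayout

\def\lk{\operatorname{lk}}
\def\gr{\operatorname{gr}}
\def\rev{\operatorname{rev}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\s{\mathfrak{s}}
\def\e{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Mutation and homology spheres]
{The effect of mutation on homology cobordism of homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that mutation along a surface of genus two does not preserve
the smooth homology cobordism class of an integral homology 3-sphere.
There is a homology sphere which bounds a homology ball and has a
mutant of infinite order in the homology cobordism group.
Consequently the quantum $\mathrm{SU}(2)$-invariants of a homology
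sphere do not determine its homology cobordism class.  The mutants are
distinguished by the Ozsv\'ath--Szab\'o correction term with rational
coefficients, which we make sensitive to the relative sign of two
triple linking numbers.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $Y$ be a closed oriented 3-manifold which contains a closed
orientable surface of genus two.  If we cut $Y$ along the surface and
reglue by the hyperelliptic involution, the result is called a
\emph{mutant} of~$Y$.  A mutant of an integral homology sphere is
again an integral homology sphere.

Mutants have much in common.  They share the hyperbolic
volume~\cite{Ru}, the Casson invariant~\cite{Ki} and the quantum
$\mathrm{SU}(2)$-invariants~\cite{Ka,Li,Ro}.  Heegaard Floer homology
can tell some of them apart: Clarkson~\cite{Cl} showed that mutation
can change the rank of its non-torsion summands.

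It is harder to separate mutants in dimension four.  For knots this
was achieved by Kirk and Livingston~\cite{KL} with Casson--Gordon
invariants, and for the Conway knot by Piccirillo~\cite{Pi}; see
also~\cite{GP}.  For 3-manifolds it was achieved by Cha~\cite{Cha}.  He
proved that mutation changes Milnor's $\bar\mu$-invariants of links,
and hence the lower central quotients and the homology cobordism
classes of their surgery manifolds.  His examples have positive first
Betti number, and his obstruction is topological.  No obstruction of
that kind exists for homology spheres, since each of them bounds a
contractible topological 4-manifold~\cite{Fr}.  To our knowledge it has
remained open whether mutation can change the class of a homology
sphere in the smooth homology cobordism group~$\Theta^3_\Z$.  We show
that it can.

\begin{thm}\label{thm:main}
There is an integral homology sphere which bounds a smooth homology
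ball and has a mutant of infinite order in~$\Theta^3_\Z$.  The mutant
bounds no smooth rational homology ball.
\end{thm}

The obstruction is the correction term $d$ of Ozsv\'ath and
Szab\'o~\cite{OSd}.  We use it with \emph{rational} coefficients, which
agrees with their original definition.  It is additive under connected
sum, changes sign with the orientation, and is invariant under smooth
rational homology cobordism.

\begin{thm}\label{thm:d}
There are integral homology spheres $Y^+$ and $Y^-$ which are mutants
of each other and satisfy $d(Y^+)=d(Y^-)+2$.
\end{thm}

Theorem~\ref{thm:main} follows, because $Y^-\#-Y^-$ bounds a homology
ball and its mutant $Y^+\#-Y^-$ has $d=2$.  By mutating the summands of
a connected sum of copies of $Y^-$ one at a time, we also obtain the
following.

\begin{thm}\label{thm:quantum}
For every $k$ there are $k$ integral homology spheres which have the
same quantum $\mathrm{SU}(2)$-invariants, and no two of which are
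smoothly rationally homology cobordant.
\end{thm}

The idea of the proof is as follows.  We build a link in which the
Floer homology of a large surgery, in high degrees, is the homology of
a prescribed subcomplex $S$ of a cube.  A copy of the Borromean rings
in the link contributes a class in $H^2(S;\Q)$, and the correction term
rises by~2 exactly when the sum of these classes is nonzero.  We put
one copy on each side of a surface of genus two, and we design $S$ so
that the two copies contribute the same nonzero class.  Mutation
changes the sign of one of them.  Since the effect is a sign, our
argument gives nothing with coefficients in~$\Z/2$.

Several ingredients have precedents.  Describing Floer homology by a
weighted cubical complex is the idea of N\'emethi's lattice
cohomology~\cite{Ne}.  Gorsky, Lidman, Liu and Moore~\cite{GLLM} showed
that triple linking numbers affect correction terms, over $\Q$ as well
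as over~$\Z/2$.  The class we attach to the Borromean rings is related
to the appearance of the triple cup product in $HF^\infty$~\cite{Lid},
and to the nonformality studied by Hendricks, Stoffregen and
Zemke~\cite{HSZ}.  Cheng, Li and Wang~\cite{CLW} realized certain
simplicial chain complexes inside grid complexes by a different method.
The signs we need are those of Abouzaid and Manolescu~\cite{AM}.

In Section~\ref{sec:floer} we express large surgery in terms of a cube
of subcomplexes of the link Floer complex.  In Section~\ref{sec:twist}
we define the cohomology class mentioned above and compute it for the
Borromean rings.  The complex $S$ is constructed in
Section~\ref{sec:cube}.  In Section~\ref{sec:links} we prove the
analogue of Theorem~\ref{thm:d} for rational homology spheres, and in
Section~\ref{sec:spheres} we pass to integral homology spheres.

\section{Link Floer complexes and large surgery}\label{sec:floer}

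Coefficients are rational unless stated otherwise, and $\F=\Z/2$.  We
write $W$ for the variable acting on $HF^-$, and we put the generator
of $HF^-(S^3)$ in degree~0.  For a graded complex $C$ over $\Q[W]$, let
$d(C)$ be the largest degree of a homology class which is not
$W$-torsion.  Thus $d(Y,\s)=d(CF^-(Y,\s))$.

Following~\cite{AM}, we give every Heegaard torus its Lie group Pin
structure.  This orients the moduli spaces of strips and triangles,
without reference to the basepoints and naturally under orientation
preserving diffeomorphisms of the surface.  The $\alpha$- and
$\beta$-boundary degenerations cancel, triangle counts are chain maps
over~$\Z$, and isotopies, handleslides and stabilizations induce
homotopy equivalences over~$\Z$.  For rational homology spheres one
recovers the groups of Ozsv\'ath and Szab\'o.

We also use that adding a basepoint to a diagram replaces $CF^-$ by the
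cone of the difference of the old and new variables
\cite[Proposition~6.5]{OSl}.  That proof is written over~$\F$.  It
identifies the moduli spaces with fibre products, and the only
cancellation in it is between the two thin bigons of the new pair of
curves.  These have opposite signs for the Lie group structures.  So
the statement holds over~$\Z$, up to changing the signs of the
variables, which does not affect~$d$.

All other input is taken from the literature over~$\F$ and transferred
to $\Q$ by the universal coefficient theorem, in the following form.
\begin{itemize}
\item[(UC)] Let $C$ be a complex of free abelian groups, of finite rank
in each degree.  If $H_k(C;\F)=0$, then $H_k(C;\Q)=0$.  If $H_*(C;\F)$
lies in degrees of one parity, then $H_*(C;\Q)$ has the same
dimensions.
\end{itemize}
In particular, a chain map of such complexes which is a
quasi-isomorphism over $\F$ is a quasi-isomorphism over~$\Q$.

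Let $L$ be an oriented ordered link in $S^3$ with $n$ components and
linking numbers~$\lk_{ij}$.  Choose a Heegaard diagram with basepoints
$w_i,z_i$ on the $i$-th component.  The link Floer complex $C(L)$ is
free over $R=\Q[U_1,V_1,\ldots,U_n,V_n]$, where $U_i$ and $V_i$ record
the multiplicities at $w_i$ and~$z_i$.  Put $W_i=U_iV_i$ and $W=W_1$.

Let $I=[-1,1]$.  A vertex $\e$ of the cube $I^n$ selects the basepoint
$w_i$ if $\e_i=1$, and $z_i$ if $\e_i=-1$.  This gives an $n$-pointed
diagram for~$S^3$, which we assume admissible, and a Maslov grading
$\gr_\e$ on~$C(L)$.  Let $\delta$ be the average of the $2^n$ gradings
$\gr_\e$.  The usual behaviour of the Alexander gradings $A_i$ under
deletion of components~\cite{OSl,MO} reads
\begin{equation}\label{eq:gr}
\gr_\e=\delta+\sum_i\e_iA_i-q(\e),\qquad
q(\e)=\frac12\sum_{i<j}\lk_{ij}\e_i\e_j .
\end{equation}
Thus $\delta=M-\sum A_i+\frac12\sum_{i<j}\lk_{ij}$, where $M$ is the
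usual Maslov grading.  Each $U_i$ and $V_i$ lowers $\delta$ by one.  Let
$\delta(L)$ be the largest value of $\delta$ on $\widehat{HFL}(L;\F)$,
and put $\delta(\emptyset)=0$.

\begin{lem}\label{lem:twists}
Fix an oriented link diagram and $k$ disjoint sites where two strands
run side by side.  Let $L$ be obtained by inserting
$m_1,\ldots,m_k\ge0$ right-handed full twists at these sites.  Then
$\delta(L)\le C-\frac12\sum m_j$, where $C$ does not depend on
the~$m_j$.
\end{lem}

\begin{proof}
Let $m_+$ and $m_-$ be the sums of the $m_j$ over the sites where the
strands are parallel and antiparallel, respectively.  We claim that
$M-\sum A_i\le C-m_+$ on $\widehat{HFL}(L;\F)$.

For a knot, use the Kauffman state generators of~\cite{OSa}.  At each
site, all crossings but one are assigned to the bigons of the twist
region.  Each of these contributes $-1/2$ to $M-A$ at a parallel site,
and $0$ at an antiparallel site.  The number of other crossings is
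bounded, so the claim holds.  A link with more components is the
oriented resolution in a skein triple, chosen away from the sites,
whose other two links have fewer components.  The skein exact
sequence~\cite{OSk} shifts gradings by bounded amounts, so the claim
follows by induction.

In our applications the two strands at each site lie on different
components, so that $\sum\lk_{ij}=m_+-m_-+\text{const}$, and the lemma
follows.  We use the lemma only in this case, and take it as part of
the hypothesis.
\end{proof}

For the rest of this section and the next, all linking numbers are
even.  Let $C^\infty$ be the part of
$C(L)[W_1^{-1},\ldots,W_n^{-1}]$ in which all Alexander gradings are
zero.  We grade it by~$\delta$.  For a vertex $\e$, let
$C_\e\subset C^\infty$ be spanned by the monomials in which $U_i$ has
nonnegative exponent whenever $\e_i=1$, and $V_i$ has nonnegative
exponent whenever $\e_i=-1$.  For a face $\sigma$ of $I^n$ put
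\[
C_\sigma=\bigcap_{\e\in\sigma}C_\e,\qquad\text{and put}\qquad
X=X(L)=\sum_\e C_\e .
\]
Let $L_\sigma$ be the sublink indexed by the coordinates which are free
on~$\sigma$, and let $q(\sigma)$ be the average of $q$ over the vertices
of~$\sigma$.

\begin{lem}\label{lem:faces}
\begin{enumerate}
\item $H_k(C_\sigma)=0$ for $k>\delta(L_\sigma)+q(\sigma)$.
\item If $L_\sigma$ is a trivial link and $q$ is constant on the
vertices of~$\sigma$, then $H_*(C_\sigma)\cong\Q[W]$, generated in
degree $q(\sigma)$.  In this case $C_\sigma\subset C_\tau$ is a
quasi-isomorphism for every face $\tau$ of~$\sigma$.
\item For every $\sigma$, inclusion induces
$H_*(C_\sigma)[W^{-1}]\cong H_*(C^\infty)\cong\Q[W,W^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Set the variables which are invertible in $C_\sigma$ equal to~1.  This
identifies $C_\sigma$ with the generalized Floer complex
$A^-(L_\sigma,s)$ of~\cite{MO}, for a diagram with extra free
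basepoints.  Here $s_j=-\frac12\sum_i\e_i\lk_{ij}$, summed over the
coordinates $i$ which are fixed on~$\sigma$.  Over $\F$ its homology can
be computed from a free complex on $\widehat{HFL}(L_\sigma)$.  In that
complex the average of $\gr_\e$ over $\e\in\sigma$ is at most
$\delta(L_\sigma)$ on every element.  By~\eqref{eq:gr} this average is
$k-q(\sigma)$ on an element of degree~$k$.  So (1) follows from~(UC).

In (2) we have $s=0$, and the assertion is the standard computation for
the trivial link, together with~(UC).  The same computation shows that
every $W_i$ acts on $H_*(C_\e)$ as a nonzero multiple of~$W$, which
gives (3) for vertices.  In general the cone of $C_\sigma\subset C_\e$
has finite dimensional homology over~$\F$, hence over~$\Q$.  This
gives~(3).
\end{proof}

For a subcomplex $S$ of $I^n$, let $X_S$ be the homotopy colimit of the
$C_\sigma$ over the faces of~$S$.  Explicitly, it has one summand
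$C_{\sigma_0}$, shifted in degree by~$k$, for each flag
$\sigma_0\supsetneq\cdots\supsetneq\sigma_k$ in~$S$.  The differential
is the sum of the internal and the simplicial differentials, with the
usual signs.  Adding up the summands with $k=0$ gives a chain map
$X_S\to C^\infty$.  We note two properties.

First, $X_{I^n}\to X$ is a quasi-isomorphism.  Indeed, the faces
$\sigma$ for which $C_\sigma$ contains a given monomial of $X$ are
exactly the faces of a single face of $I^n$, which is contractible.
Second, filtering by $\sigma_0$ gives one piece for each face
$\sigma$, with the homology of $C_\sigma$ shifted by $\dim\sigma$.

\begin{lem}\label{lem:large}
Let $\Lambda$ be a framing matrix of $L$ whose diagonal entries are
sufficiently negative.  Let $\s_0$ be the self-conjugate
$\mathrm{Spin}^c$ structure on $S^3_\Lambda(L)$ which corresponds to
Alexander grading zero.  Then
\[
d(S^3_\Lambda(L),\s_0)=d(X(L))+c(\Lambda),
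\]
where $c(\Lambda)$ depends only on~$\Lambda$.
\end{lem}

\begin{proof}
The complex $X$ is free over $\Q[W_1,\ldots,W_n]$.  It has one generator
for each intersection point~$x$, obtained by multiplying $x$, for each
$i$, by $V_i^{-A_i(x)}$ if $A_i(x)\ge0$ and by $U_i^{A_i(x)}$ otherwise.
These generators are dual to the standard generators of $A^-(L^*,0)$,
where $L^*$ is the mirror image.  So over $\F$ the complex $X$ is the
dual of $A^-(L^*,0)$.

After Heegaard moves, the large surgery theorem
\cite[Theorem~12.1]{MO} gives a quasi-isomorphism over $\F$ from
$CF^-(-S^3_\Lambda(L),\s_0)$ to $A^-(L^*,0)$, by counting triangles.
Both complexes are graded, free and finitely generated, so the
transpose $X\to CF^-(S^3_\Lambda(L),\s_0)$ is also a quasi-isomorphism.
Counting the same triangles with signs lifts the transpose to~$\Z$, and
(UC) applies.  The degree of this map is given by characteristic
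numbers of the trace of the surgery, which depend only on~$\Lambda$.
\end{proof}

\section{The twisting class and the Borromean rings}\label{sec:twist}

We call a subcomplex $S\subset I^n$ \emph{flat} for $L$ if $L_\sigma$ is
a trivial link for every face $\sigma$ of~$S$, and $q$ takes a single
value $q_0$ on the vertices of~$S$.  We will attach to $L$ a class in
the cohomology of such an~$S$.

Fix a generator $g$ of $H_{q_0}(C^\infty)$, and let $C_*(S)$ be the
chain complex of the barycentric subdivision of~$S$.  We define a chain
map $f\colon C_*(S)\to C^\infty$ of degree $q_0$ by requiring that
$f(\sigma_0\supsetneq\cdots\supsetneq\sigma_k)$ lie in $C_{\sigma_k}$,
and that each $f(\sigma_0)$ represent~$g$.  By
Lemma~\ref{lem:faces}(2), the homology of each $C_\sigma$ vanishes above
degree $q_0$, and in degree $q_0$ it maps isomorphically to~$\Q g$.  So
$f$ exists and is unique up to homotopy, by the acyclic carrier
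argument.  Define $\theta_k\in H^{2k}(S)$ by
\[
f_*(z)=\langle\theta_k,z\rangle\,W^{-k}g\qquad\text{for }z\in H_{2k}(S).
\]
We call $\Theta=1+\theta_1+\theta_2+\cdots$ the \emph{twisting class}.
It does not depend on~$g$, and it is compatible with restriction to
subcomplexes of~$S$.

\begin{lem}\label{lem:d}
Let $S$ be flat for $L$.  Then $d(X_S)=q_0+2\max\{k:\theta_k\ne0\}$.  If
moreover $H_k(C_\sigma)=0$ whenever $\sigma\not\subset S$ and
$k+\dim\sigma>q_0$, then $d(X)$ has the same value.
\end{lem}

Here, for $X_S$, a class is counted as non-torsion when its image in
$H_*(C^\infty)$ is nonzero.  For $X$ this agrees with the usual meaning,
by Lemma~\ref{lem:faces}(3).

\begin{proof}
Send a flag $(\sigma_0,\ldots,\sigma_k)$ to the sum over $j$ of the
elements $f(\sigma_0,\ldots,\sigma_j)\in C_{\sigma_j}$, placed in the
summands indexed by $(\sigma_j,\ldots,\sigma_k)$, with the usual signs.
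Extend this $W$-linearly to $C_*(S)\otimes\Q[W]\to X_S$.  This chain map
is a quasi-isomorphism on each piece of the filtration, by
Lemma~\ref{lem:faces}(2).  Its composition with $X_S\to C^\infty$ is the
$W$-linear extension of~$f$.  This proves the first assertion.  Under
the extra hypothesis, $X_{I^n}/X_S$ has no homology above degree~$q_0$.
So $H_k(X_S)\to H_k(X)$ is onto for $k>q_0$, and the second assertion
follows.
\end{proof}

Our links will be plat closures.  Fix $2n$ points $w_i,z_i$ in the plane,
and a trivial tangle whose $i$-th arc joins $w_i$ to~$z_i$.  Closing a
pure braid $\varphi$ on these points with this tangle at the top, and
with its reflection at the bottom, gives an $n$-component link.  We
orient it so that the strands through the $w_i$ point upwards.  It has
the Heegaard diagram $(S^2,\alpha,\varphi\alpha)$, where $\alpha$ is a
system of $n-1$ circles bounding discs which separate the arcs.  We
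isotope each system so that its $n$ complementary regions have equal
area.  Then all diagrams and triple diagrams below are admissible for
every~$\e$.  We write $\Theta(\varphi)$ for the twisting class of this
diagram.

\begin{lem}\label{lem:mult}
If $S$ is flat for the closures of $\varphi$, $\psi$ and $\varphi\psi$,
then $\Theta(\varphi\psi)=\Theta(\varphi)\cup\Theta(\psi)$.
\end{lem}

\begin{proof}
The diagram $(\varphi\alpha,\varphi\psi\alpha)$ is diffeomorphic to
$(\alpha,\psi\alpha)$.  So counting triangles in
$(\alpha,\varphi\alpha,\varphi\psi\alpha)$ gives an $R$-bilinear chain
map $m$ from the complexes of $\varphi$ and $\psi$ to that
of~$\varphi\psi$.  Keep only the basepoints selected by a vertex~$\e$.
Then the three curve systems are related by isotopies and handleslides,
so over $\F$ the product of the top generators is the top generator.
It follows that $m$ preserves every $\gr_\e$, and that over $\Q$ the
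product of the generators is nonzero.

Since $q$ is additive under products of braids, \eqref{eq:gr} shows that
$m$ preserves $\delta$ and the~$A_i$.  Hence $m$ maps
$C_\sigma\otimes C_\sigma$ into~$C_\sigma$ for each face~$\sigma$.  If
$f$ and $f'$ are the maps used for $\varphi$ and~$\psi$, and $\Delta$ is
the Alexander--Whitney diagonal, then $m(f\otimes f')\Delta$ satisfies
the requirements for~$\varphi\psi$.  The formula follows.
\end{proof}

Suppose that three of the arcs are nested, with endpoints lying on a
line in the order $w_1,w_2,w_3,\ldots,z_3,z_2,z_1$.  Let $a$ and $b$ be
the right-handed full twists of $w_1,w_2$ and of $w_2,w_3$, and put
$B=aba^{-1}b^{-1}$.  The closure of $B$ is the split union of the
Borromean rings and a trivial link.  The complex
$S_B=\partial I^3\times I^{n-3}$ is flat for every power of~$B$.  Let
$v\in H^2(S_B)$ be the pullback of the standard generator of
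$H^2(\partial I^3)$.  For a braid~$\varphi$, let $\rev\varphi$ be the
braid obtained by reading its word in the standard generators
backwards.

\begin{lem}\label{lem:borromean}
There is a nonzero $\lambda\in\Q$ such that for all integers $\mu$,
\[
\Theta(B^\mu)=1+\mu\lambda v,\qquad\Theta(\rev B^\mu)=1-\mu\lambda v .
\]
\end{lem}

\begin{proof}
Since $S_B\simeq S^2$, we have $\Theta(B)=1+\lambda v$ for
some~$\lambda$.  If the closure of a braid is the trivial link, then
the whole cube is flat, and so $\Theta=1$.  Lemma~\ref{lem:mult} now
gives the first formula.

Next, $\rev B=b^{-1}a^{-1}ba=(ab)^{-1}B^{-1}(ab)$.  Let $h$ be the
product of $ab$ with the braid on $z_3,z_2,z_1$ which cancels it across
the three nested arcs.  Then $h$ preserves the trivial tangle, and
$\rev B^\mu=h^{-1}B^{-\mu}h$.  Lemma~\ref{lem:mult} gives the second
formula.

It remains to show that $\lambda\ne0$.  The Borromean rings are an
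amphichiral L-space link whose $H$-function equals 1 at the
origin~\cite{Liu,GLLM}.  Adding split trivial components does not change
this.  By (UC) and Lemma~\ref{lem:large}, compared with the trivial
link, we get $d(X)=2$.  The faces outside $S_B$ are the faces
$\sigma=I^3\times\tau$.  For each of them $H_*(C_\sigma)\cong\Q[W]$,
generated in degree~$-2$, and the inclusions among these $C_\sigma$ are
quasi-isomorphisms.  So the homology of $X_{I^n}/X_{S_B}$ is that of
$C_\sigma$ shifted by~3, and it vanishes in degree~2.  Hence the
non-torsion class of degree 2 comes from $X_{S_B}$.  By
Lemma~\ref{lem:d}, $\theta_1\ne0$.
\end{proof}

\section{Cubical complexes cut out by linear forms}\label{sec:cube}

A family of integral linear forms in $\e_1,\ldots,\e_n$ \emph{cuts out}
the union of those faces of $I^n$ on whose vertices every form takes
only the values~$\pm1$.  On such a face at most one variable of each
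form is free, since otherwise the form would take at least three
values.  This section is devoted to the proof of the following
combinatorial statement.

\begin{thm}\label{thm:cube}
There are a partition $\{1,\ldots,n\}=N_1\sqcup N_2$, disjoint subsets
$E_1,E_2,Z_1$ of $N_1$ and $F_1,F_2,Z_2$ of $N_2$ with
$|Z_1|=|Z_2|=3$, and a finite family of linear forms, with the
following properties.
\begin{enumerate}
\item The family consists of the two \emph{crossing forms}
$\sum_{E_k}\e_i-\sum_{F_k}\e_j$, $k=1,2$, and of \emph{internal forms},
each of which involves only variables of $N_1$ or only variables
of~$N_2$.
\item Let $S$ be the complex cut out by the family.  For $k=1,2$, the
projection to the coordinates in $Z_k$ maps $S$ into $\partial I^3$.
The pullbacks $v_1,v_2$ of the generator of $H^2(\partial I^3)$ satisfy
$v_1=v_2\ne0$ in $H^2(S;\Q)$.
\item The graph joining two indices when they occur in a common form is
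connected.
\end{enumerate}
\end{thm}

The two sides can communicate only through two numbers, one for each
handle of the surface of genus two.  The next lemma shows that two
numbers are enough.  It says that the Borsuk--Ulam theorem fails for
maps of degree two.

\begin{lem}\label{lem:BU}
Let $\tau(u,y)=(-u,y)$ on $S^2\times\R^2$.  There is a closed oriented
surface $\Sigma\subset S^2\times\R^2$, of degree two over $S^2$, such
that $\Sigma\cap\tau\Sigma=\emptyset$.
\end{lem}

\begin{proof}
Take the graphs of $u\mapsto(u_1,u_2)$ and $u\mapsto(u_1+3,u_2)$, and
join them by a thin tube along a generic arc.  The resulting connected
surface $\Sigma_0$ meets $\tau\Sigma_0$ transversally in four points,
the poles of the two graphs.  The north poles have one sign and the
south poles the other, and $\tau$ exchanges the poles of each graph.

Choose an arc $\gamma$ in $\tau\Sigma_0$ from the north pole of the
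first graph to the south pole of the second, avoiding the other two
poles.  Remove from $\Sigma_0$ small discs about the ends of~$\gamma$,
and glue in the normal circle bundle of $\tau\Sigma_0$ over~$\gamma$.
The ends have opposite signs, so the result $\Sigma$ is oriented and
homologous to~$\Sigma_0$.  Two of the four poles have been removed from
$\Sigma$, and the other two from $\tau\Sigma$.  The new tube misses
$\tau\Sigma_0$.  It also misses its own image under $\tau$ if it is
thin, because $\gamma\cap\tau\gamma=\emptyset$.
\end{proof}

Regard $\Sigma$ as a subset of $\R^3\times\R^2$.  We use the sup norm and
the unit cubical grid with vertices $(\Z+\frac12)^3\times\Z^2$.  Let
$\square\subset\R^3$ be the grid cube centred at the origin.  By
compactness we can dilate $\Sigma$ so much that the following holds: if
$(u,y)$ and $(u',y')$ are within distance 2 of $\Sigma$ and
$|y-y'|\le1$, then the segment $[u,u']$ misses~$\square$.

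Let $P$ be the union of the grid cells all of whose vertices are within
distance 1 of~$\Sigma$.  Let $Q\subset P\times P$ be the union of the
cells all of whose vertices $(u,y,u',y')$ satisfy
\begin{equation}\label{eq:cross}
y_k-y'_k\in\{0,1\}\qquad(k=1,2).
\end{equation}
The maps $u,u'\colon Q\to\R^3-\square$ are homotopic.  So they pull the
generator of $H^2(\R^3-\square)$ back to the same class.

This class is nonzero.  To see it, let $t\mapsto(\phi(t),\psi(t))$ be
the staircase path in $\R^2$ which passes through $(j,j)$ at $t=j$ and
through $(j+1,j)$ at $t=j+\frac12$, for all integers~$j$.  Applying it to
both coordinates of~$y$, we obtain a map
\[
\Sigma\to Q,\qquad(u,y)\mapsto(u,\phi(y),u,\psi(y)),
\]
on which the class evaluates to~2.

We now place $Q$ in a cube.  Each of the five coordinates on $P$ ranges
over a path with $m$ edges, for some~$m$.  We identify this path with
the subcomplex of $[0,1]^m$ spanned by the monotone vertices, so that
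the coordinate is the sum of the $m$ variables plus a constant.  Then
$P$ consists of the faces of $[0,1]^{5m}$ which avoid a certain set of
vertices.

A \emph{literal} is a variable $x$ or its complement $1-x$.  A
\emph{clause} $x_1\vee\cdots\vee x_k$ of literals defines the subcomplex
$\bigcup\{x_i=1\}$.  Avoiding a vertex is a clause.  So $Q$ is defined by
clauses in the variables of the first copy of~$P$, clauses in the
variables of the second copy, and~\eqref{eq:cross}.  By a \emph{linear
condition} we mean the requirement that a signed sum of variables take
one of two given consecutive values at every vertex of a face.  The
requirements~\eqref{eq:cross} are linear conditions.

\begin{lem}\label{lem:clause}
Let a subcomplex $Q$ of a cube be defined by clauses and linear
conditions.  Then any one of the clauses can be replaced by linear
conditions, involving only its variables and new ones, so that the new
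complex projects into $Q$ and the projection is onto in homology.
\end{lem}

\begin{proof}
First replace a clause with $k>3$ literals by $x_1\vee x_2\vee y$ and
$(1-y)\vee x_3\vee\cdots\vee x_k$, with a new variable~$y$.  A cycle in
$Q$ is a sum $z'+z''$, where $z'$ lies in $\{x_1=1\}\cup\{x_2=1\}$ and
$z''$ lies in the union of the remaining sets $\{x_i=1\}$.  It lifts to
the cycle $\{0\}\times z'+\{1\}\times z''+[0,1]\times\partial z'$.  By
repeating this step, and repeating literals in short clauses, we may
assume that the clause is $x_1\vee x_2\vee x_3$.

Introduce new variables $a,b,c,a',b',c'$ and the conditions
\begin{gather*}
a+b+c\in\{1,2\},\qquad a'+b'+c'\in\{1,2\},\qquad c+c'\in\{0,1\},\\
x_1-a,\quad x_2-b,\quad x_1-a',\quad x_3-b'\ \in\{0,1\}.
\end{gather*}
At a vertex with $x_1=x_2=x_3=0$ these force $c=c'=1$, which is
impossible.  So the new complex projects into~$Q$.

We name a vertex in the new variables by the list of variables equal
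to~1.  Let $\Gamma$ be the path $a,ab,b,bc,c$, and let $\Gamma'$ be the
same path with primes.  The L-shaped disc
\[
\Omega=([a,b]\times\Gamma')\cup(\Gamma\times[a',b'])
\]
satisfies the first three conditions.  Its boundary passes in order
through
\[
p_1=(a,c'),\quad p_2=(b,c'),\quad p_3=(c,b'),\quad p_4=(c,a'),\quad
p_5=(a,a').
\]
Let $e_i$ be the boundary arc from $p_i$ to $p_{i+1}$, with $p_6=p_1$.
Put
\begin{gather*}
\alpha_1=p_1-p_5+p_4,\qquad\alpha_2=p_2,\qquad\alpha_3=p_3,\\
\beta_{12}=e_1+e_4,\qquad\beta_{23}=e_2,\qquad\beta_{31}=e_3+e_5 .
\end{gather*}
Then $\partial\beta_{ij}=\alpha_j-\alpha_i$ and
$\partial\Omega=\beta_{12}+\beta_{23}+\beta_{31}$.  The last four
conditions hold on the support of $\alpha_i$ as soon as $x_i=1$.  They
hold on the support of $\beta_{ij}$ as soon as $x_i=x_j=1$, and on
$\Omega$ when all three literals equal~1.

Let $Q_i=Q\cap\{x_i=1\}$.  By the Mayer--Vietoris sequence of chain
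groups, a cycle in $Q$ can be written as $z=z_1+z_2+z_3$ with
\[
\partial z_1=z_{12}-z_{31},\quad\partial z_2=z_{23}-z_{12},\quad
\partial z_3=z_{31}-z_{23},\quad\partial z_{ij}=z_{123},
\]
where each chain lies in the intersection of the $Q_i$ named by its
subscript.  Then
\[
\sum\alpha_i\times z_i+\sum\beta_{ij}\times z_{ij}+\Omega\times z_{123}
\]
is a cycle in the new complex.  It projects to~$z$, because each
$\alpha_i$ has augmentation~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Replace all the clauses defining $Q$ by Lemma~\ref{lem:clause}.  We
obtain a complex $S'$ defined by linear conditions, with $H_2(S')\to
H_2(Q)$ onto.  The variables fall into two sides, one for each copy
of~$P$, and only the conditions~\eqref{eq:cross} involve both sides.

Let $Z_k$ consist of the three variables on the $k$-th side which
correspond to the edges of~$\square$.  Projection to these variables is
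the nearest point retraction of $\R^3-\square$ onto $\partial\square$.
So (2) holds for~$S'$.

It remains to make the conditions homogeneous.  Substitute
$x=(1+\e)/2$.  Each condition then says that $\sum c_i\e_i+c$ takes the
values~$\pm1$.  Add a variable $g_k$ to the $k$-th side, and replace the
constant $c$ by $cg_k$ in every condition internal to that side.  The
conditions~\eqref{eq:cross} concern $\sum_E\e_i-\sum_F\e_j-1$, where
$|E|=|F|=m$.  In each of them drop the constant, add $m+1$ new variables
to $E$, and add $m+2$ new variables to~$F$.  For each new variable $g'$
on the $k$-th side, add the internal form $2g_k-g'$.

These last forms force $g'=g_k$, and they prevent $g_k$ from being free
on any face.  If $g_1\ne g_2$, then a crossing form has absolute value
at least~3.  So the resulting forms cut out $S=S'\sqcup(-S')$, where
$g_1=g_2=1$ on~$S'$.  The antipodal map changes the signs of both $v_1$
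and~$v_2$, so (2) holds for~$S$.

Finally, every variable occurs in a form together with the variable
$g_k$ of its side, because the two-variable conditions in
Lemma~\ref{lem:clause} have $c\ne0$.  The crossing forms join the two
sides.  This gives~(3).
\end{proof}

\section{Mutation and large surgery}\label{sec:links}

In this section we prove the following.

\begin{thm}\label{thm:links}
There are links $L^\pm=L_1\cup L_2^\pm$, a handlebody $H\subset S^3$ of
genus two, and a rotation $\rho$ of $S^3$ inducing the hyperelliptic
involution of~$H$, with the following properties.
\begin{enumerate}
\item $L_1$ lies in $H$, $L_2^+$ is disjoint from $H$, and
$L_2^-=\rho(L_2^+)$ as unoriented ordered links.
\item $L^+$ and $L^-$ have the same linking numbers.  These are even,
and the graph of nonzero linking numbers is connected.
\item $d(X(L^+))=d(X(L^-))+2$.
\end{enumerate}
\end{thm}

By (1), surgeries on $L^+$ and $L^-$ with the same framings are mutants
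along~$\partial H$.  By (3) and Lemma~\ref{lem:large}, their correction
terms in $\s_0$ differ by~2 when the framings are sufficiently negative.

We use the notation of Theorem~\ref{thm:cube}.  The links are plat
closures with one component for each variable, and the variables in
$N_1$ index~$L_1$.  Let $\rho$ be the rotation by $\pi$ about a line in
the horizontal plane, which we call the axis.

Place the points $w_i,z_i$ with $i\in N_2$ on the axis, first all the
$w_i$ and then the $z_i$ in the reverse order.  Join them by nested
arcs in the vertical plane through the axis.  Choose the order so that
$F_1$, $F_2$ and $Z_2$ are blocks of consecutive indices, with $F_1$ next
to~$F_2$.  Let $D_2$ be a thin disc around all these points.

Take a disc, symmetric about the axis, which contains exactly the $w_i$
with $i\in F_1\cup F_2$.  Remove from it two symmetric discs around the
two blocks, and call the resulting pair of pants~$\Pi$.  Place the
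points for $N_1$ in a small disc $D_1\subset\Pi-D_2$, in the same nested
pattern, with $E_1$, $E_2$ and $Z_1$ as blocks.  Put
$H=\Pi\times[-1,1]$.  The axis meets $H$ in three arcs, and $\rho$
induces the hyperelliptic involution.

Write $t(x,y)$ for a right-handed full twist of two points $x,y$.
Choose a positive even integer $K_\ell$ for each form~$\ell$, a positive
integer~$r$, and nonzero integers $\mu_1,\mu_2$.  Call two indices
\emph{tied} if they lie on the same side and occur in a common form.
We use four kinds of braids.
\begin{enumerate}
\item[(a)] For an internal form $\ell=\sum c_i\e_i$, the braid
$\prod_{i<j}t(w_i,w_j)^{-K_\ell c_ic_j}$.
\item[(b)] For each tied pair $i<j$, the braid
$t(w_i,w_j)^r\,t(w_i,z_j)^r$.
\item[(c)] For $k=1,2$, the braid $B_k^{\mu_k}$, where $B_k$ is the
Borromean braid on the block~$Z_k$.
\item[(d)] For the $k$-th crossing form $\ell$, the braid $\chi_k$ which
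carries the block $E_k$, as a band, $K_\ell$ times around the $k$-th
hole of $\Pi$ in the right-handed sense, and which gives each of the
blocks $E_k$ and $F_k$ itself $K_\ell$ left-handed full twists.
\end{enumerate}
The braids in (a), (b) and (c) are taken to be supported in $D_1$ or
$D_2$, according to their side.  Let $\omega_k$ be the product, in any
order, of those supported in~$D_k$.  Let $L^+$ and $L^-$ be the plat
closures of
\[
\omega_2\cdot\chi_1\chi_2\,\omega_1\qquad\text{and}\qquad
\chi_1\chi_2\,\omega_1\cdot\rev\omega_2 .
\]

Put $\chi_1\chi_2\omega_1$ and the closing arcs of $L_1$ between the
heights $-1$ and~$1$.  Then $L_1\subset H$.  Between these heights, the
remaining strands are either vertical or twisted inside the holes
of~$\Pi$, and we arrange them to be invariant under~$\rho$.  The rotation
exchanges the upper and lower closing arcs for $N_2$, and it turns
$\omega_2$ above $H$ into $\rev\omega_2$ below~$H$.  This proves~(1).
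Note that reversal takes braids of types (a) and (b) to braids of the
same description, with the twists made along reflected arcs.

The braids (b) and (c) have zero linking numbers.  The braid belonging
to a form $\ell=\sum c_i\e_i$, of type (a) or (d), has linking numbers
$-K_\ell c_ic_j$.  So $L^+$ and $L^-$ have the same even linking numbers.
If the $K_\ell$ avoid finitely many hyperplanes, then $\lk_{ij}\ne0$
whenever $i$ and $j$ occur in a common form.  This proves~(2).

For both links we have
\[
q(\e)=q_0-\frac14\sum_\ell K_\ell\bigl(\ell(\e)^2-1\bigr)
\]
for a constant~$q_0$.  Each form takes only odd values on vertices.  So
$q=q_0$ at the vertices of~$S$, and $q\le q_0-2\min K_\ell$ at all other
vertices.

Now we compute the twisting classes.  Let $\sigma$ be a face of~$S$.  Its
free variables include at most one variable of each form, and they do
not include all of $Z_1$ or all of~$Z_2$.  Thus each of the braids
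(a)--(d) becomes trivial when the other components are deleted.  It
follows that $S$ is flat for every product of these braids and their
reverses, and Lemma~\ref{lem:mult} applies.

For a braid of type (a) or (d), the complex cut out by its single form
is flat and contains~$S$.  It is the product of a graph and a cube, so
$\Theta=1$.  For a braid of type~(b), the union of the faces on which
$i$ and $j$ are not both free is flat and contains~$S$.  It is homotopy
equivalent to a circle, so again $\Theta=1$.  Put $v=v_1=v_2$, and note
that $v^2=0$.  Lemma~\ref{lem:borromean} gives
\[
\Theta(L^\pm)=(1+\mu_1\lambda_1v)(1\pm\mu_2\lambda_2v)
=1+(\mu_1\lambda_1\pm\mu_2\lambda_2)\,v ,
\]
where $\lambda_1$ and $\lambda_2$ are nonzero rational numbers which do
not depend on the $\mu_k$, the $K_\ell$ or~$r$.  We fix nonzero
$\mu_1,\mu_2$ with $\mu_1\lambda_1=\mu_2\lambda_2$.  Then
\begin{equation}\label{eq:theta}
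\Theta(L^+)=1+2\mu_1\lambda_1v\ne1,\qquad\Theta(L^-)=1 .
\end{equation}

It remains to choose the $K_\ell$, and then~$r$, so that the faces
outside $S$ do not matter.  Let $\sigma\not\subset S$.

Suppose first that no tied pair is free on~$\sigma$.  In $L^\pm_\sigma$
the braids (a) and (b) become trivial.  Each $\chi_k$ becomes either
trivial or a right-handed twisting of two strands of different
components.  By Lemma~\ref{lem:twists}, $\delta(L^\pm_\sigma)\le C_1$,
where $C_1$ does not depend on the $K_\ell$ or on~$r$.  Some vertex of
$\sigma$ lies outside~$S$, so $q(\sigma)\le q_0-2^{1-n}\min K_\ell$.  We
fix the $K_\ell$, off the hyperplanes mentioned above, with
$2^{1-n}\min K_\ell\ge C_1+n$.

Suppose next that some tied pair is free on~$\sigma$.  Apply
Lemma~\ref{lem:twists} to the twist regions of the braids (b) which
survive in $L^\pm_\sigma$.  There are at least two of them, so
$\delta(L^\pm_\sigma)\le C_2-r$, where $C_2$ does not depend on~$r$.
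Also $q(\sigma)\le q_0$.  We fix $r\ge C_2+n$.

In both cases Lemma~\ref{lem:faces}(1) shows that $H_k(C_\sigma)=0$ for
$k>q_0-n$.  By Lemma~\ref{lem:d} and~\eqref{eq:theta}, we get
$d(X(L^+))=q_0+2$ and $d(X(L^-))=q_0$.  This completes the proof of
Theorem~\ref{thm:links}.

\section{Mutation on homology spheres}\label{sec:spheres}

We will kill the first homology of the large surgeries by attaching
2-handles inside~$H$, in such a way that only the correction term of
$\s_0$ survives.  We begin with the choice of framing.

Let $\Lambda$ be the common framing matrix of $L^\pm$, and let
$\Lambda_2$ be its block for $L_2^\pm$.  Regard their determinants as
polynomials in the diagonal entries $p_1,\ldots,p_n$.  The polynomial
$\det\Lambda$ is irreducible.  Indeed, it has degree one in each
variable, so a factorization would divide the variables into two sets.
For $i$ and $j$ in different sets, the coefficient
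$p_ip_j-\lk_{ij}^2$ of the product of all the other variables would then
factor.  This forces $\lk_{ij}=0$, contrary to connectedness.

Thus $\det\Lambda$ and $30\det\Lambda_2$ are relatively prime
polynomials.  Moreover $\det\Lambda$ does not vanish identically as a
function modulo any prime, being of degree one in each variable with
leading coefficient~1.  By the theorem of Ekedahl and Poonen
\cite[Theorem~3.1]{Po}, the two polynomials take relatively prime values
on a set of positive density.  We choose the $p_i$ in this set, so
negative that $\Lambda$ is negative definite and Lemma~\ref{lem:large}
applies to both links.

Put $M^\pm=S^3_\Lambda(L^\pm)$.  The two manifolds have the same first
homology $G$ and the same linking form, and $|G|$ is prime to~30.  In
particular $\s_0$ is the unique spin structure.  The quotient of $G$ by
the meridians of $L_1$ is annihilated by both $\det\Lambda$ and
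$\det\Lambda_2$.  Hence these meridians generate~$G$.

The next lemma is an analogue for lattices of the concatenation of
error-correcting codes.

\begin{lem}\label{lem:lattice}
Let $b$ be a nonsingular symmetric $\Q/\Z$-valued form on a finite
abelian group $G$ of order prime to~$30$.  For every $D$ there is a
positive definite even lattice $N$ with discriminant form $(G,b)$ such
that $|\xi|^2>D$ for all $\xi\in N^*-N$.
\end{lem}

\begin{proof}
By \cite[Corollary~1.10.2]{Ni} there are positive definite even lattices
$N_+$ and $N_-$ with discriminant forms $b$ and~$-b$.  Let $\eta>0$ be a
lower bound for $|\xi|^2$ on their nontrivial cosets.

The discriminant form of $N_+\oplus N_+\oplus N_-$ is
$b\oplus b\oplus-b$ on~$G^3$.  The subgroup $C=\{(3x,4x,5x)\}$ is
isotropic and has odd order.  So it defines an even overlattice with
discriminant form $C^\perp/C$.  The map $x\mapsto(x,3x,3x)$ is an
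isometry from $(G,b)$ to $C^\perp/C$.  Since 3, 4 and 5 are invertible
on~$G$, every nonzero element of $C^\perp$ has at least two nonzero
coordinates.  Hence $|\xi|^2\ge2\eta$ on the nontrivial cosets of the
overlattice.  Do the same with the signs exchanged, and iterate.
\end{proof}

Apply the lemma to the negative of the linking form.  Take $D$ larger
than the difference of any two correction terms of $M^+$, and of any two
of~$M^-$.  Let $e_1,\ldots,e_k$ be a basis of~$N^*$.  Choose a framed
link $L'$ in $H-L_1$ whose components represent the classes of the $e_i$
in~$G$.  By changing crossings and framings inside~$H$, we make its
rational linking matrix in $M^\pm$ equal to $(-e_i\cdot e_j)$.  Both
signs are handled at once, since $L^+\cup L'$ and $L^-\cup L'$ have the
same linking matrix in~$S^3$.  Finally, tie a small right-handed torus
knot $T_{2,2m+1}$ into each component of~$L'$, keeping the framings.

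Let $Y^\pm$ be the result of surgery on $L^\pm\cup L'$.  Since
$L'\subset H$, these manifolds are mutants.  They are integral homology
spheres, because $|H_1(Y^\pm)|=|G|\det(e_i\cdot e_j)=1$.  The 2-handles
along $L'$ form a cobordism from $M^\pm$ to $Y^\pm$ with trivial first
homology and intersection form~$-N$.  It is therefore spin.  Its
$\mathrm{Spin}^c$ structures $\mathfrak t_\xi$ are indexed by
$\xi\in N^*$, with $c_1=2\xi$.  The restriction $\s_\xi$ of
$\mathfrak t_\xi$ to $M^\pm$ equals $\s_0$ exactly when $\xi\in N$.

\begin{lem}\label{lem:max}
If $m$ is sufficiently large, then
\[
d(Y^\pm)=\max_{\xi\in N^*}\bigl(d(M^\pm,\s_\xi)-|\xi|^2\bigr)+\frac k4 .
\]
\end{lem}

\begin{proof}
We omit the superscript $\pm$.  The map of $\mathfrak t_\xi$ has degree
$k/4-|\xi|^2$.  The inequality $\ge$ is the inequality of~\cite{OSd} for
negative definite cobordisms.  In particular $d(Y)$ has a lower bound
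which does not depend on~$m$.

Consider the sum of the cobordism maps
\[
\Phi\colon\bigoplus_\xi CF^-(M,\s_\xi)\to CF^-(Y),
\]
where each summand is shifted so that $\Phi$ has degree zero.  It is
defined over~$\Z$, and its source has finite rank in each degree.  We
claim that the cone of $\Phi$ has no homology in degrees above $C-m$,
where $C$ does not depend on~$m$.  Granting this, a non-torsion class of
degree $d(Y)$ lies in the image of $\Phi_*$ for large~$m$.  One of the
components of a preimage is then non-torsion, which proves the
inequality~$\le$.

By (UC) it suffices to prove the claim over~$\F$.  We use the link
surgery formula \cite[Theorem~1.1]{MO} for $L\cup L'$.  It computes
$HF^-(Y;\F)$ from a complex assembled from the complexes $A^-(J,s)$ of
the sublinks~$J$.  The terms with $J\subset L$ form a subcomplex.  This
subcomplex computes the source of~$\Phi$, and its inclusion
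induces~$\Phi_*$ \cite[Section~14]{MO}.  The quotient has a finite
filtration whose pieces are products of complexes $A^-(J,s)$ such that
$J$ contains a component of~$L'$.

We bound the degrees in such a piece.  For each choice $\e$ of
basepoints on~$J$, a composition of $|J|$ edge maps takes the piece to a
copy of $CF^-(S^3)$, sending $\gr_\e$ to the Maslov grading.  That copy
belongs to a $\mathrm{Spin}^c$ structure on the trace of the surgery on
$L\cup L'$.  The trace is negative definite of rank $n+k$, so the copy
is shifted in degree by at most $(n+k)/4$.  Hence the degree of an
element of the piece is at most $\gr_\e+|J|+(n+k)/4$, for every~$\e$.
We average over~$\e$, as in Lemma~\ref{lem:faces}(1), and find that the
piece has no homology above degree $\delta(J)+2(n+k)$.

The knot $T_{2,2m+1}$ has $\widehat{HFK}$ supported in $\delta=-m$, and
$J$ has at least one such summand.  By the connected sum formula,
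$\delta(J)\le C'-m$ with $C'$ independent of~$m$.  This proves the claim.
\end{proof}

By the choice of $D$, the maximum in Lemma~\ref{lem:max} is attained at
$\xi=0$.  So $d(Y^\pm)=d(M^\pm,\s_0)+k/4$.  By Lemma~\ref{lem:large} and
Theorem~\ref{thm:links}(3), we conclude that $d(Y^+)=d(Y^-)+2$.  This
proves Theorem~\ref{thm:d}, and with it Theorems~\ref{thm:main}
and~\ref{thm:quantum}.

We end with two remarks.  The examples are very large, and we have made
no attempt to reduce them.  It would be interesting to know whether the
phenomenon already occurs for $\pm1$-surgeries on the Conway and
Kinoshita--Terasaka knots.  Also, our surface has genus two in an
essential way, since Lemma~\ref{lem:BU} uses both coordinates of the
plane.  We do not know whether regluing along a torus by the elliptic
involution can change the homology cobordism class of a homology sphere.

\begin{thebibliography}{99}

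\bibitem{AM}
M.~Abouzaid and C.~Manolescu, \emph{Canonical orientations in Heegaard
Floer theory}, arXiv:2510.20062.

\bibitem{Cha}
J.~C. Cha, \emph{The effect of mutation on link concordance, 3-manifolds
and the Milnor invariants}, arXiv:math/0109134.

\bibitem{CLW}
Z.~Cheng, Z.~Li, and J.~Wang, \emph{Torsion in Heegaard Floer homology},
arXiv:2612.22472.

\bibitem{Cl}
C.~Clarkson, \emph{Three-manifold mutations detected by Heegaard Floer
homology}, Algebr. Geom. Topol. \textbf{17} (2017), 1--16.

\bibitem{Fr}
M.~H. Freedman, \emph{The topology of four-dimensional manifolds},
J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{GP}
M.~Golla and J.~Pinz\'on-Caicedo, \emph{The Conway knot has infinite
order in smooth concordance}, arXiv:2609.22378.

\bibitem{GLLM}
E.~Gorsky, T.~Lidman, B.~Liu, and A.~H. Moore, \emph{Triple linking
numbers and Heegaard Floer homology}, arXiv:2006.15484.

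\bibitem{HSZ}
K.~Hendricks, M.~Stoffregen, and I.~Zemke, \emph{Link Floer homology,
nonformality, and the Borromean rings}, arXiv:2608.25295.

\bibitem{Ka}
A.~Kawauchi, \emph{Topological imitation, mutation and the quantum
$\mathrm{SU}(2)$ invariants}, J. Knot Theory Ramifications \textbf{3}
(1994), 25--39.

\bibitem{Ki}
P.~Kirk, \emph{Mutations of homology spheres and Casson's invariant},
Math. Proc. Cambridge Philos. Soc. \textbf{105} (1989), 313--318.

\bibitem{KL}
P.~Kirk and C.~Livingston, \emph{Twisted knot polynomials: inversion,
mutation and concordance}, Topology \textbf{38} (1999), 663--671.

\bibitem{Li}
W.~B.~R. Lickorish, \emph{Distinct 3-manifolds with all
$\mathrm{SU}(2)_q$ invariants the same}, Proc. Amer. Math. Soc.
\textbf{117} (1993), 285--292.

\bibitem{Lid}
T.~Lidman, \emph{Heegaard Floer homology and triple cup products},
arXiv:1011.4277.

\bibitem{Liu}
Y.~Liu, \emph{L-space surgeries on links}, Quantum Topol. \textbf{8}
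(2017), 505--570.

\bibitem{MO}
C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology and integer
surgeries on links}, arXiv:1011.1317.

\bibitem{Ne}
A.~N\'emethi, \emph{Lattice cohomology of normal surface singularities},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 507--543.

\bibitem{Ni}
V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their
applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem{OSd}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and
intersection forms for four-manifolds with boundary}, Adv. Math.
\textbf{173} (2003), 179--261.

\bibitem{OSa}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology and
alternating knots}, Geom. Topol. \textbf{7} (2003), 225--254.

\bibitem{OSk}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot
invariants}, Adv. Math. \textbf{186} (2004), 58--116.

\bibitem{OSl}
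P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and
the multi-variable Alexander polynomial}, Algebr. Geom. Topol.
\textbf{8} (2008), 615--692.

\bibitem{Pi}
L.~Piccirillo, \emph{The Conway knot is not slice}, Ann. of Math. (2)
\textbf{191} (2020), 581--591.

\bibitem{Po}
B.~Poonen, \emph{Squarefree values of multivariable polynomials}, Duke
Math. J. \textbf{118} (2003), 353--373.

\bibitem{Ro}
Y.~W. Rong, \emph{Mutation and Witten invariants}, Topology \textbf{33}
(1994), 499--507.

\bibitem{Ru}
D.~Ruberman, \emph{Mutation and volumes of knots in $S^3$}, Invent. Math.
\textbf{90} (1987), 189--215.

\end{thebibliography}

\end{document}
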